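\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Donaldson invariants of rational surfaces]
{Projective bundles, constant terms and the Donaldson invariants of rational surfaces}
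\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When a simply connected $4$-manifold has $b_+=1$, its Donaldson invariants vary with the metric, through the chamber that contains the period point \cite{Ko}, \cite{K-M}. On a rational surface $S$ one can take an ample class $L$ as period point and ask for a procedure that produces the invariants in every degree.

Ellingsrud and G\"ottsche found such a procedure. The theorem at which their paper arrives \cite[Theorem 6.4]{E-G2} concerns the blowup $S$ of $\P_2$ in finitely many general points. It provides an algorithm for all the $SU(2)$- and $SO(3)$-invariants of $S$, valid for every generic polarisation in a certain nonempty open subcone of the ample cone. Their starting point is the wall-crossing formula of \cite{E-G1} and \cite{F-Q}, in which each wall contributes an integral over Hilbert schemes of points. To evaluate it they deform $S$ to a toric surface, classify the fixpoints on the Hilbert schemes, determine the weights of the tangent and $\Ext$ bundles, and apply Bott's formula. The invariants in an initial chamber come from four separate computations on ruled surfaces, followed by an induction over the exceptional curves. These steps use the Fintushel--Stern blowup formula \cite{F-S} in all orders.

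Later work describes the wall-crossing terms by modular forms, at the price of further input. The papers \cite{Go} and \cite{G-Z} assume the Kotschick--Morgan conjecture. The unconditional proof in \cite{G-N-Y} combines localisation on toric surfaces, the solution of Nekrasov's conjecture and a universality theorem. Universality together with localisation remains the usual way to evaluate integrals of this kind; see the survey \cite{G-K-M-T}.

Here we give a short proof of the theorem of Ellingsrud and G\"ottsche, for every rational surface and for the whole cone of ample classes with $L\cdot K_S<0$. This cone contains theirs. We start from the same wall-crossing formula, and take two steps.

First we evaluate the wall-crossing term on the given surface $X$ itself. If the points of a subscheme are added one at a time, each step is a zero locus in a projective bundle, and the only characteristic class that has to be computed is that of the diagonal. The result is a constant term with coefficients in $H^*(X)^{\otimes d}$ (Theorem \ref{ct}). It takes the place of the fixpoint formula \cite[Theorem 3.6]{E-G2}, and it needs no group action, deformation, partitions or universality theorem.

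Then we blow up one further point of $S$. The lines through this point give a ruling, and adding the exceptional class to $c_1$ if necessary makes $c_1$ odd on the fibre. The invariants vanish near the fibre class, so each invariant of $S$ is one finite sum of constant terms (Theorem \ref{formula}). The ruled surfaces need no separate treatment, there is no induction over the exceptional curves, and of the blowup formula only the two classical identities of lowest order remain.

Both steps have antecedents. Adding a point and pushing forward from the projectivised ideal sheaf is the induction step of Ellingsrud, G\"ottsche and Lehn \cite{E-G-L}, who use the irreducibility of the nested Hilbert scheme and do not solve the recursion. We avoid the geometry of that scheme by reading the step virtually, as Negu\c t does in $K$-theory \cite{N}. A kernel built from the diagonal also occurs in his shuffle algebras, and our formula resembles the contour integrals of \cite{M-N-S} for the affine plane. The vanishing near a fibre is due to Qin \cite{Q}. It is combined with a blowup for $\P_2$ in \cite[\S4]{E-G2} and \cite{Go}, following related work in \cite{K-L}, and the introduction of \cite{G-Z} observes that this can be done for any rational surface. What we add is the closed evaluation in Theorem \ref{ct} and the direct proof which results from it.

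\section{Background material}

Surfaces are smooth, projective and rational over $\C$. Cohomology has rational coefficients unless stated otherwise, and is identified with homology by Poincar\'e duality. A polarisation is an ample $\Q$-divisor class.

\begin{nota}
For a surface $X$ let $A_N(X)$ be spanned by the monomials $\alpha_1\cdots\alpha_{N-2r}\pt^r$ with $\alpha_i\in H^2(X)$. We always assume $N=4c_2-c_1^2-3\ge0$ for an integer $c_2$. The Donaldson invariant for a generic polarisation $L$ is a linear map
$$\Phi^{X,L}_{c_1,N}:A_N(X)\longrightarrow\Q .$$
We normalise it as in \cite{E-G2} and \cite[\S1.1]{G-N-Y}, so that it is $(-1)^{(c_1^2+c_1\cdot K_X)/2}$ times the invariant of \cite{F-S}. The $SU(2)$-case is $c_1=0$. By \cite{Li} and \cite{Mo} the invariant is zero if there is no $L$-semistable torsion-free sheaf of rank $2$ with Chern classes $c_1,c_2$.
\end{nota}

\subsection{Walls and chambers}

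\begin{defn}
A class $\xi\in H^2(X,\Z)$ is of \emph{type} $(c_1,N)$ if $\xi\equiv c_1 \bmod 2$ and $-(N+3)\le\xi^2<0$. Then $d_\xi:=(N+3+\xi^2)/4$ is a nonnegative integer. A polarisation $L$ is \emph{generic} if $\xi\cdot L\ne0$ for all such $\xi$, and \emph{good} if $L\cdot K_X<0$. For two classes $A,B$ we put
$$W_{c_1,N}(A,B):=\{\xi\equiv c_1\bmod 2\mid \xi^2\ge-(N+3),\ \ \xi\cdot A<0<\xi\cdot B\}.$$
\end{defn}

If $A$ and $B$ are ample, the elements of this set have $\xi^2<0$ by the Hodge index theorem. The walls $\xi^\perp$ of a given type are locally finite in the positive cone \cite[\S4.C]{H-L}.

\subsection{The wall-crossing formula}

Let $\xi$ be of type $(c_1,N)$, and put $d=d_\xi$ and
$$T=\coprod_{n+m=d}\Hilb^n(X)\times\Hilb^m(X).$$
Let $Z_1,Z_2\subset T\times X$ be the universal subschemes, $\I_1,\I_2$ their ideals and $q:T\times X\to T$ the projection. Define $\mu_\xi:A_N(X)\to H^*(T)$ multiplicatively by
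$$\mu_\xi(\alpha)=\tfrac12\,\xi\cdot\alpha+([Z_1]+[Z_2])/\alpha\quad(\alpha\in H^2(X)),\qquad
\mu_\xi(\pt)=-\tfrac14+([Z_1]+[Z_2])/\pt .$$
With $V=\oo_X(-\xi)\oplus\oo_X(K_X-\xi)$, and with duals and products taken in $K$-theory, put
\begin{equation}\label{delta}
\delta_{\xi,N}(\alpha):=\int_T\mu_\xi(\alpha)\;c\big(q_!(\I_1^\vee\cdot\I_2\cdot V)\big).
\end{equation}

\begin{thm}[{\cite[Theorem 6.13]{E-G1}, \cite{F-Q}; see also \cite[\S2]{G-N-Y}}]\label{wall}
For good generic polarisations $L_-$ and $L_+$ of $X$,
$$\Phi^{X,L_+}_{c_1,N}-\Phi^{X,L_-}_{c_1,N}
=\sum_{\xi\in W_{c_1,N}(L_-,L_+)}(-1)^{d_\xi+\chi(\oo_X(\xi))}\,\delta_{\xi,N}.$$
\end{thm}

The references write the last factor of \eqref{delta} as the Segre class of $\Ext^1_q(\I_1,\I_2\otimes V)$. This is the same class. Each $\xi$ in the sum is orthogonal to a good polarisation, so none of $\pm\xi$, $K_X\pm\xi$ is effective. Hence $\Ext^0$ and $\Ext^2$ vanish on all fibres, and $\Ext^1_q$ has class $-q_!(\I_1^\vee\cdot\I_2\cdot V)$.

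\subsection{Blowing up a point}

Let $X$ be the blowup of a surface $S$ in a point, with exceptional curve $E$. Classes on $S$ are identified with their pullbacks. Let $L$ be a polarisation of $S$ which is generic for $(c_1,N)$. For $k\in\{0,1\}$ put
$$\hat c=c_1+kE,\qquad \hat N=N+k.$$
For small rational $\epsilon>0$ the class $L_\epsilon=L-\epsilon E$ is ample, and it is good if $L$ is good.

\begin{lem}\label{related}
For small $\epsilon$, every $\xi$ of type $(\hat c,\hat N)$ either is a multiple of $E$, or has $\xi\cdot L$ and $\xi\cdot L_\epsilon$ nonzero and of the same sign. In particular $L_\epsilon$ is generic.
\end{lem}

\begin{proof}
Local finiteness settles all $\xi$ with $\xi\cdot L\neq0$. If $\xi\cdot L=0$, write $\xi=\xi_0+bE$ with $\xi_0\in H^2(S,\Z)$. Then $\xi_0\equiv c_1$ and $b\equiv k$ modulo $2$, so $\xi_0^2=\xi^2+b^2\ge-(N+3)$. Since $\xi_0\cdot L=0$ and $L$ is generic, the Hodge index theorem forces $\xi_0=0$. Finally $bE\cdot L_\epsilon=b\epsilon\neq0$.
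\end{proof}

\begin{thm}[{\cite{Ko}; see \cite[\S2.2, $(0)_b$ and $(1)_b$, and \S2.3]{Go}}]\label{blowup}
For small $\epsilon$ and all $\alpha\in A_N(S)$,
$$\Phi^{S,L}_{c_1,N}(\alpha)=\Phi^{X,L_\epsilon}_{\hat c,\hat N}\big((-E)^k\alpha\big).$$
\end{thm}

The sign comes from our normalisation, because $\hat c^2+\hat c\cdot K_X=c_1^2+c_1\cdot K_S-2k$. For $c_1\equiv0$ outside the stable range, the case $k=1$ is the definition of the left hand side.

\section{Application of the projective bundle formula}

In this section we evaluate \eqref{delta}. We write $K=K_X$.

\subsection{The diagonal}

\begin{nota}
On $X^d$ a subscript $i$ denotes pullback from the $i$-th factor, and $\Delta_{ij}$ denotes a diagonal or its class. We put
$$\omega_{ij}(z):=1+\frac{\Delta_{ij}}{z(z+K_i)} .$$
Classes of positive degree are nilpotent, so this and its inverse are rational functions of $z$ with values in $H^*(X^d)$ and with no pole except $z=0$.

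Let $R(z_1,\dots,z_d)$ be a rational function with values in $H^*(X^d)$ which is regular on $0<|z_1|<\dots<|z_d|<\frac12$. We denote by $\CT R$ the constant term of its Laurent expansion in this region. To compute it, expand at $z_1=0$ and keep the constant term, then do the same at $z_2=0$, and so on.
\end{nota}

For a $K$-theory class $G$ of rank $0$ put $c^z(G)=\sum_j c_j(G)z^{-j}$. By the splitting principle, $c^z(G\cdot M)=c^{z+c_1(M)}(G)$ for every line bundle $M$.

\begin{lem}\label{diag}
We have $c^z(\oo_{\Delta_{ij}})=\omega_{ij}(z)^{-1}$.
\end{lem}

\begin{proof}
On $X\times X$, Grothendieck--Riemann--Roch gives
$$\ch(\oo_\Delta)=\Delta\td(X)^{-1}=\Delta\Big(1+\frac K2+\frac{2K^2-c_2(X)}{12}\Big).$$
As $\log c=\sum_{j\geq1}(-1)^{j-1}(j-1)!\ch_j$ and $\Delta^2=\Delta c_2(X)$, we get
$$\log c(-\oo_\Delta)=\Delta-\Delta K+\Delta K^2-\tfrac12\Delta^2.$$
Therefore $c(-\oo_\Delta)=1+\Delta-\Delta K+\Delta K^2$, which is the assertion.
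\end{proof}

\subsection{Adding one point at a time}

We construct projective schemes $Y_n$, together with flat families $\J_n\subset\oo_{Y_n\times X}$ of ideals of colength $n$ and classes $[Y_n]$ of dimension $2n$ in their Chow groups. Let $Y_0$ be a point and $\J_0=\oo_X$. Given $Y_{n-1}$, let
$$\sigma:Y_n:=\P(\J_{n-1})\longrightarrow Y_{n-1}\times X$$
be the scheme of invertible quotients of $\J_{n-1}$. Let $\QQ_n$ be the universal quotient, $x_n:Y_n\to X$ the projection and $\Gamma_n\subset Y_n\times X$ its graph. The pullback of $\J_{n-1}$ to $Y_n\times X$ maps onto $\QQ_n\otimes\oo_{\Gamma_n}$, and we let $\J_n$ be the kernel. Then $\oo/\J_n$ is an extension of two sheaves flat over $Y_n$, so it is flat. We obtain morphisms
$$\psi:Y_n\to\Hilb^n(X),\qquad \pi=(x_1,\dots,x_n):Y_n\to X^n,$$
and, suppressing pullbacks, the identity
\begin{equation}\label{ideal}
\J_n=1-\sum_{i=1}^n\QQ_i\cdot\oo_{\Gamma_i}
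\end{equation}
in the Grothendieck ring of vector bundles on $Y_n\times X$.

An ideal sheaf on a smooth surface has homological dimension at most one. By flatness we can therefore choose a resolution $0\to\A\to\B\to\J_{n-1}\to0$ by vector bundles of ranks $a$ and $a+1$. Then $Y_n$ is the zero scheme in $\P(\B)$ of the induced section of $\A^\vee(1)$, and $\QQ_n=\oo(1)|_{Y_n}$. We define $[Y_n]$ by applying the localised top Chern class of this section \cite[\S14.1]{Fu} to the flat pullback of $[Y_{n-1}]\times[X]$. No assumption on the dimension or the singularities of $Y_n$ is involved. Put $\zeta_i=-c_1(\QQ_i)$.

\begin{lem}\label{tower}
\begin{enumerate}
\item $\psi_*[Y_n]=n!\,[\Hilb^n(X)]$.
\item For every polynomial $f\in H^*(X^n)[z_1,\dots,z_n]$,
$$\int_{[Y_n]}f(\zeta_1,\dots,\zeta_n)=\int_{X^n}\CT\frac{f(z_1,\dots,z_n)}{\prod_{i<j}\omega_{ij}(z_j-z_i)}.$$
\end{enumerate}
\end{lem}

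\begin{proof}
(1) As $\Hilb^n(X)$ is irreducible of dimension $2n$ \cite{Fo}, the class $\psi_*[Y_n]$ is a multiple of the fundamental class. We can read off the multiple over the open set of reduced subschemes. Its preimage in $Y_n$ is $\pi^{-1}(U)$, where $U\subset X^n$ is the complement of the diagonals. Over $U$ the sheaf $\J_{n-1}$ is invertible, so the section of $\A^\vee(1)$ cuts out one reduced point in each fibre of $\P(\B)$. By induction $\pi^{-1}(U)\cong U$, and $[Y_n]$ restricts to $[U]$. On $U$ the map $\psi$ has degree $n!$.

(2) Put $h=c_1(\oo(1))$. The image of $[Y_n]$ in $\P(\B)$ is given by $\sum_ic_i(\A^\vee)h^{a-i}$, and $h^{a+j}$ pushes forward to $c_j(-\B^\vee)$. Since $\zeta_n=-h$, it follows that
$$\sigma_*\big(\zeta_n^j\cap[Y_n]\big)=c_j(\A-\B)\cap\big([Y_{n-1}]\times[X]\big).$$
Regard the factor $X$ as the $n$-th factor of $X^n$. By \eqref{ideal} we have $1+\A-\B=\sum_{i<n}\QQ_i\cdot\oo_{\Delta_{in}}$, so Lemma \ref{diag} gives
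$$\sum_jc_j(\A-\B)z^{-j}=\prod_{i<n}\omega_{in}(z-\zeta_i)^{-1}.$$
Thus $\sigma_*$ replaces $f$ by the coefficient of $z_n^0$ in $f\prod_{i<n}\omega_{in}(z_n-z_i)^{-1}$, expanded in descending powers of $z_n$. This coefficient is a polynomial in $z_1,\dots,z_{n-1}$, and we repeat the step, carrying the factors of $X$ along. The successive expansions are those valid for $|z_1|<\dots<|z_n|$.
\end{proof}

\subsection{The wall-crossing terms}

\begin{nota}
For $0\le n\le d$ and $\lambda\in1+H^2(X)$ put
\begin{align*}
\Omega_n&=\prod_{i<j\le n}\omega_{ij}(z_j-z_i)\prod_{n<i<j}\omega_{ij}(z_j-z_i),\\
G_n(\lambda)&=\prod_{i\le n}(\lambda_i-K_i+z_i)\prod_{j>n}(\lambda_j-z_j)
\prod_{i\le n<j}\omega_{ij}(\lambda_i-K_i+z_i-z_j),
\end{align*}
where all indices lie between $1$ and $d$. Define $\nu_\xi:A_N(X)\to H^*(X^d)$ multiplicatively by
$$\nu_\xi(\alpha)=\tfrac12\,\xi\cdot\alpha+\sum_{i=1}^d\alpha_i\quad(\alpha\in H^2(X)),\qquad
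\nu_\xi(\pt)=-\tfrac14+\sum_{i=1}^d\pt_i .$$
\end{nota}

\begin{thm}\label{ct}
Let $\xi$ be of type $(c_1,N)$ and $d=d_\xi$. For all $\alpha\in A_N(X)$,
$$\delta_{\xi,N}(\alpha)=\sum_{n=0}^d\frac1{n!\,(d-n)!}\int_{X^d}\nu_\xi(\alpha)\,
\CT\frac1{\Omega_n\,G_n(1-\xi)\,G_n(1-\xi+K)} .$$
\end{thm}

\begin{proof}
Let $n+m=d$. We pull the integrand of \eqref{delta} back to $Y=Y_n\times Y_m$, and number the points of the second factor from $n+1$ to $d$. By Lemma \ref{tower}(1) this multiplies the integral by $n!\,m!$.

The class $[Z_1]+[Z_2]=-\ch_2(\I_1)-\ch_2(\I_2)$ pulls back to $\sum_i[\Gamma_i]$ by \eqref{ideal}. Hence $\mu_\xi(\alpha)$ pulls back to $\nu_\xi(\alpha)$.

On $X^d\times X$ we have $\oo_{\Gamma_i}^\vee=K_i^{-1}\cdot\oo_{\Gamma_i}$, and $q_!(\oo_{\Gamma_i}\cdot\,-\,)$ is restriction to $\Gamma_i$. Moreover $q_!$ commutes with base change. So for a line bundle $M$ on $X$, identity \eqref{ideal} shows that $q_!(\I_1^\vee\cdot\I_2\cdot M)$ pulls back to
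$$\chi(X,M)-\sum_{i\le n}\QQ_i^{-1}K_i^{-1}M_i-\sum_{j>n}\QQ_jM_j
+\sum_{i\le n<j}\QQ_i^{-1}\QQ_jK_i^{-1}M_i\cdot\oo_{\Delta_{ij}} .$$
By Lemma \ref{diag} its total Chern class is $G_n(1+c_1(M))^{-1}$, evaluated at $z=\zeta$. The integrand on $Y$ is therefore $f(\zeta)$, where
$$f(z)=\nu_\xi(\alpha)\,G_n(1-\xi)^{-1}G_n(1-\xi+K)^{-1}$$
is regular for $|z_1|,\dots,|z_d|<\frac12$.

Applying Lemma \ref{tower}(2) to both factors of $Y$ gives $\int_{[Y]}g(\zeta)=\int_{X^d}\CT(g/\Omega_n)$ for all polynomials $g$. Give each $z_i$ degree $1$ and $H^{2j}$ degree $j$. Then $\Omega_n$ is homogeneous of degree $0$, so both sides depend only on the part of $g$ of degree $2d$. Hence the identity also holds for the power series $f$.
\end{proof}

\begin{rem}\label{low}
Put $u=1+2\xi+3\xi^2+K^2\in H^*(X)$. For $d=0$ the theorem says $\delta_{\xi,N}(\alpha)=\nu_\xi(\alpha)$, and for $d=1$ it says $\delta_{\xi,N}(\alpha)=2\int_X\nu_\xi(\alpha)u$. For $d=2$ it gives
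$$\delta_{\xi,N}(\alpha)=\int_{X^2}\nu_\xi(\alpha)\Big(2u_1u_2-\Delta_{12}\big(5+30\xi+105\xi^2+42K^2-8c_2(X)\big)\Big).$$
\end{rem}

\section{The Donaldson invariants of rational surfaces}

\subsection{Crossing walls from a fibre}

\begin{lem}\label{finite}
Let $F\neq0$ be a nef integral class on $X$ with $F^2=0$, and let $B$ be a nef rational class with $B^2>0$. The classes $\xi\in H^2(X,\Z)$ with $\xi\cdot F<0\le\xi\cdot B$ and $\xi^2\ge-(N+3)$ all have $\xi^2<0$. They form a finite set which can be listed effectively.
\end{lem}

\begin{proof}
By the Hodge index theorem, $m=F\cdot B$ is positive and $\{F,B\}^\perp$ is negative definite. Write $\xi=aF-bB+\eta$ with $\eta\in\{F,B\}^\perp$. Then $bm=-\xi\cdot F\ge1$, and
$$-\xi^2=b^2B^2+2b\,(\xi\cdot B)+(-\eta^2).$$
The first summand is positive and the other two are nonnegative, so each is at most $N+3$. As $b\ge1/m$, this bounds $b$, $\xi\cdot B$ and $\eta$ explicitly, and these determine $\xi$.
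\end{proof}

\begin{lem}\label{fibre}
Let $X\to\P_1$ be a morphism whose generic fibre is a projective line, and let $F$ be the class of a fibre. If $c_1\cdot F$ is odd, then for every good generic polarisation $L$
$$\Phi^{X,L}_{c_1,N}=\sum_{\xi\in W_{c_1,N}(F,L)}(-1)^{d_\xi+\chi(\oo_X(\xi))}\,\delta_{\xi,N}.$$
\end{lem}

\begin{proof}
Since $F$ is nef and $F\cdot K_X=-2$, the class $L_-=F+tL$ is a good polarisation for rational $t>0$. By Lemma \ref{finite} we can choose $t$ so small that $\xi\cdot L_-<0$ for all $\xi\in W_{c_1,N}(F,L)$. Then
\begin{equation}\label{sign}
\xi\cdot F<0\ \Longrightarrow\ \xi\cdot L_-<0\qquad\text{whenever }\xi\equiv c_1\bmod2,\ \ \xi^2\ge-(N+3),
\end{equation}
because the implication is trivial when $\xi\cdot L\le0$. For such $\xi$ the number $\xi\cdot F$ is odd, hence nonzero. Applying \eqref{sign} to $\pm\xi$, we see that $L_-$ is generic and that $W_{c_1,N}(L_-,L)=W_{c_1,N}(F,L)$. By Theorem \ref{wall} it remains to show that there are no $L_-$-semistable sheaves.

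Let $\F$ be torsion-free of rank $2$ with Chern classes $c_1,c_2$. On the generic fibre it has odd degree, so it splits as $\oo(a)\oplus\oo(b)$ with $a>b$. Extending $\oo(a)$ to a saturated subsheaf gives an exact sequence
$$0\to\I_{Z'}(D')\to\F\to\I_{Z''}(D'')\to0$$
with $Z',Z''$ finite. The class $\xi=D''-D'$ satisfies $\xi\equiv c_1\bmod 2$ and $\xi\cdot F=b-a<0$. Comparing second Chern classes gives
$$\xi^2=-(N+3)+4\operatorname{length}(Z')+4\operatorname{length}(Z'').$$
By \eqref{sign} we have $\xi\cdot L_-<0$, so $\I_{Z'}(D')$ destabilises $\F$.
\end{proof}

\subsection{The invariants of blowups of $\P_2$}

Let $S\to\P_2$ be a birational morphism, and let $H$ be the pullback of a line. Let $X$ be the blowup of $S$ in a point at which this morphism is a local isomorphism, with exceptional curve $E$. Projection from the image of the point is a morphism $X\to\P_1$. Its generic fibre is a projective line, and its fibre class is $F=H-E$.

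\begin{thm}\label{formula}
Let $L$ be a good polarisation of $S$ which is generic for $(c_1,N)$. Choose $k\in\{0,1\}$ such that $c_1\cdot H+k$ is odd, and put $\hat c=c_1+kE$ and $\hat N=N+k$. Then for all $\alpha\in A_N(S)$
$$\Phi^{S,L}_{c_1,N}(\alpha)=\sum_{\xi\in W_{\hat c,\hat N}(F,L)}
(-1)^{d_\xi+\chi(\oo_X(\xi))}\,\delta_{\xi,\hat N}\big((-E)^k\alpha\big).$$
The sum is finite, and its terms are given by Theorem \ref{ct} on $X$.
\end{thm}

\begin{proof}
The number $\hat c\cdot F=c_1\cdot H+k$ is odd. Theorem \ref{blowup} and Lemma \ref{fibre} therefore give the formula with $W_{\hat c,\hat N}(F,L_\epsilon)$ in place of $W_{\hat c,\hat N}(F,L)$. By Lemma \ref{finite} both sets are finite and consist of classes of type $(\hat c,\hat N)$. By Lemma \ref{related} they can differ only in classes $bE$. But $bE\cdot F=b$, $bE\cdot L_\epsilon=b\epsilon$ and $bE\cdot L=0$, so $bE$ lies in neither set.
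\end{proof}

\begin{thm}\label{main}
Let $S$ be a rational surface, for instance the blowup of $\P_2$ in finitely many points. The good polarisations are the rational points of a nonempty open subcone of the ample cone of $S$. There is an algorithm which computes all the $SU(2)$- and $SO(3)$-Donaldson invariants of $S$ for every generic polarisation in this cone.
\end{thm}

\begin{proof}
The condition $L\cdot K_S<0$ is open. It holds on $\P_2$. Every other rational surface has a ruling, and the condition holds for ample classes close to its fibre class.

Suppose first that $S$ has a birational morphism to $\P_2$. We use Theorem \ref{formula}. The classes $\xi$ are listed by Lemma \ref{finite}. By Theorem \ref{ct}, each term is obtained from finitely many Laurent expansions in one variable, with coefficients in the finite-dimensional algebra $H^*(X)^{\otimes d}$. This algebra and the diagonal classes are given by the intersection form, since $\Delta=\pt\otimes1+1\otimes\pt+\sum_ae_a\otimes e^a$ for dual bases $(e_a)$, $(e^a)$ of $H^2(X)$.

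In general some iterated blowup $S'$ of $S$ has a birational morphism to $\P_2$. Let $E_1,\dots,E_s$ be the total transforms of its exceptional curves over $S$. By Theorem \ref{blowup} with $k=0$, the invariants of $(S,L)$ are among those of $(S',L')$, where $L'=L-\sum\epsilon_iE_i$ is good and generic for $1\gg\epsilon_1\gg\dots\gg\epsilon_s>0$. The $\epsilon_i$ need not be chosen. By local finiteness, $W_{\hat c,\hat N}(F,L')$ consists of those $\xi\equiv\hat c\bmod2$ in the list of Lemma \ref{finite}, for $B=L$ and degree $\hat N$, for which the sequence $\xi\cdot L,\,-\xi\cdot E_1,\dots,-\xi\cdot E_s$ is nonzero and has positive first nonzero entry.
\end{proof}

\begin{rem}
The cone $C^g$ of \cite[Theorem 6.4]{E-G2} consists of good ample classes of a toric degeneration of $S$, carried over to $S$. It is contained in our cone, so Theorem \ref{main} includes that theorem. If $S$ is the blowup of $\P_2$ in at most nine points, then $-K_S$ is effective and our cone is the whole ample cone.
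\end{rem}

\begin{rem}
As a check, some entries of the tables in \cite[\S4]{E-G2} can be recovered by hand from Remark \ref{low}. Let $S=\P_2$, so that $K_X^2=8$ and $c_2(X)=4$.

For $c_1=0$ we have $k=1$. When $N=1$ the only class is $2H-3E$, which gives $\Phi_{0,1}(H)=-3/2$. When $N=5$ the classes are $2H-3E$ and $4H-5E$, which give $\Phi_{0,5}(H^5)=81-80=1$.

For $c_1=H$ and $N=8$ we have $k=0$. The classes are $H-2E$, $3H-4E$ and $5H-6E$, with $d=2,1,0$, and they give
$$\Phi_{H,8}(H^8)=\frac{22221-412614+390625}{256}=\frac{29}{32},\qquad
\Phi_{H,8}(\pt^4)=\frac{621+58+1}{256}=\frac{85}{32}.$$
The numerators $29$ and $85$ are the first and last coefficients of the polynomial $B_8/8$ in those tables.
\end{rem}

\end{document}
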